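\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\DC}{\mathbf{DC}}
\newcommand{\HB}{\mathbf{HB}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{James' sup theorem by a single induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of James' sup theorem for arbitrary normed spaces. A functional
which does not attain its norm is obtained as the sum of a series whose weights are chosen
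one at a time by the intermediate value theorem. The only other tool is the Hahn-Banach
theorem, and the separable case is not treated separately. The same construction gives
James' characterization of weakly compact sets.
\end{abstract}

\maketitle

\section{Preliminaries}

\subsection{Introduction}
All vector spaces are real. The closed unit ball of a normed space $E$ is written $\Gamma_E$,
and its continuous dual $E'$. With the terminology of Morillon~\cite{Mor}, $E$ is
\emph{sup-reflexive} when each element of $E'$ has a maximum on $\Gamma_E$, and $E$ is
\emph{J-reflexive} when
\[
\inf_{n\in\IN}\ \dist\bigl(\spn\{a_i : i<n\},\ \conv\{a_i : i\ge n\}\bigr)=0
\]
for every sequence $(a_n)_{n\in\IN}$ in $\Gamma_E$. For Banach spaces, and under the Axiom of
Choice, J-reflexivity is the same as reflexivity (\cite{Ja64b}). James' sup theorem
(\cite{Ja64a}) asserts that sup-reflexive spaces are J-reflexive.

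Short proofs are known when $E$ is separable or has a weak* sequentially compact dual ball
(see \cite{Si72a}, \cite{Moo}, \cite{Gas}). The difficulty lies in the general case, for which
two main routes have been followed. The first combines approximate minimization over convex
hulls with the extraction of subsequences (\cite{Pry}, \cite{Ja72}, \cite{Si72b}; see also
\cite{RS}, \cite{MW}). The second goes through copies of $\ell^1$ and Rosenthal's theorem
(\cite{Mor}, \cite{Pfi}, \cite{Gas}). The proof given here involves neither minimization nor
copies of $\ell^1$.

\subsection{Presentation of the results}
As in \cite{Mor}, the base theory is $\ZF$, and each statement is labelled with the
additional axioms used in its proof. The main result needs the Hahn-Banach axiom $\HB$ and
the axiom of Dependent Choices $\DC$, both recalled in Section~\ref{sec:choice}.

Let $S$ be a subset of a normed space $E$. A sequence $(a_k,f_k)_{k\in\IN}$ in $S\times E'$ is
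called a \emph{triangular sequence in $S$} if $(f_k)_k$ is bounded and there is
$\vartheta>0$ such that
\[
f_k(a_i)=0 \ \text{ for } i<k, \qquad\qquad f_k(a_i)\ge\vartheta \ \text{ for } i\ge k .
\]
Such sequences are the usual starting point for proofs of James' theorem. They come from the
following standard separation argument, included in Section~\ref{sec:triangular}.

\begin{lemma}[$\HB+\DC$]\label{lem:triangular}
If a normed space $E$ is not J-reflexive, there is a triangular sequence in $\Gamma_E$.
\end{lemma}

The real work, done in Section~\ref{sec:main}, is the proof of the next statement.

\begin{theorem}[$\HB+\DC$]\label{theo:main}
Let $S$ be a bounded subset of a normed space $E$. If there is a triangular sequence in $S$,
then some $h\in E'$ has no maximum on $S$.
\end{theorem}

James' theorem follows, with the same generality and from the same axioms as in
\cite[Corollary~1]{Mor}.

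\begin{corollary}[$\HB+\DC$]\label{cor:james}
A normed space which is sup-reflexive is J-reflexive.
\end{corollary}

\begin{proof}
If $E$ is not J-reflexive, Lemma~\ref{lem:triangular} shows that Theorem~\ref{theo:main}
applies to $S=\Gamma_E$. Hence $E$ is not sup-reflexive.
\end{proof}

Section~\ref{sec:more} contains two by-products which are not needed for
Corollary~\ref{cor:james}: James' weak compactness theorem, and Simons' inequality.

\subsection{Comparison with earlier proofs}
The general plan goes back to James and Pryce. One builds a series of functionals, subtracts
a generalized limit, and compares the supremum of the sum with the suprema of the partial
sums. The two works closest to ours each supply one further device.

From James~\cite{Ja72} (see also \cite[Section~1.13]{Meg}) we take the selection, at each
stage, of an almost maximizing point and of a subsequence realizing the lower limit at that
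point. A related extraction occurs in Pryce~\cite{Pry}. In James' proof the weights are fixed
in advance. Each stage must then nearly minimize a supremum over all pairs formed by a convex
combination and a sequence of convex combinations, and a second induction turns this
minimality into estimates for the partial sums.

The use of the intermediate value theorem to choose weights is due to
Gasparis~\cite[Lemma~3.2]{Gas}. He arranges that
$\|\sum_{i\le n+1}b_iy_i\|=(1+b_n)\|\sum_{i\le n}b_iy_i\|$, and so settles the case of a weak*
sequentially compact dual ball. For general spaces he goes on to use Rosenthal's theorem,
James' distortion theorem and a construction of isometric copies of $\ell^1$.

Our contribution is a normalization under which these two devices are enough. We subtract a
constant from each term of the series and \emph{prescribe} the suprema of the partial sums to
be $1-2^{-n}$. Each stage then consists in solving one equation in one real unknown. It can be
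solved as long as the previous supremum is below the next prescribed value, and passing to a
subsequence can only lower that supremum. No estimate of the partial sums is left to prove,
and neither Simons' inequality nor Pryce's diagonal lemma is needed. The extension of the
Hagler-Johnson theorem which serves as an ingredient in \cite{Mor} is of independent interest;
we neither use nor reprove it.

\subsection{A question}
In the proof of Theorem~\ref{theo:main}, $\DC$ serves only to select one point of $S$ at each
stage. We do not know whether this can be avoided.

\begin{question}
Is Corollary~\ref{cor:james} provable in $\ZF+\HB$?
\end{question}

\section{Spaces which are not J-reflexive}\label{sec:triangular}

\begin{proof}[Proof of Lemma~\ref{lem:triangular}]
Take $(a_k)_k$ in $\Gamma_E$ and $\vartheta>0$ such that, for every $k$, the sets
$V_k:=\spn\{a_i:i<k\}$ and $C_k:=\conv\{a_i:i\ge k\}$ are at distance at least $\vartheta$. For
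$x\in E$, put
\[
p_k(x):=\inf\{\|x+v+sc\|-s\vartheta \ :\ v\in V_k,\ c\in C_k,\ s\ge0\}.
\]
Since $\|v+sc\|\ge s\vartheta$, we have $-\|x\|\le p_k(x)\le\|x\|$. Since the pairs $(v+sc,s)$
form a convex cone, $p_k$ is sublinear. By $\HB$ and countable choice (a consequence of $\DC$),
there is a sequence of linear functionals $f_k\le p_k$. Then $\|f_k\|\le1$. Moreover $p_k\le0$
on $V_k$, so $f_k$ vanishes on $V_k$. Finally $p_k(-a_i)\le-\vartheta$ for $i\ge k$, so
$f_k(a_i)\ge\vartheta$.
\end{proof}

\section{A functional without maximum}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $(a_k,f_k)_k$ be triangular in $S$. After rescaling the $f_k$, we may take $\vartheta=2$.
For an infinite set $M\subseteq\IN$ and $x\in E$, put
\[
\ell_M(x):=\liminf_{k\in M}f_k(x).
\]
The function $\ell_M$ is bounded on $S$ and vanishes at every $a_i$. If $M'\subseteq M$, then
$\ell_{M'}\ge\ell_M$.

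\medskip\noindent
\emph{The induction.} Using $\DC$, we construct infinite sets
$\IN=M_1\supseteq M_2\supseteq\cdots$ with least elements $k_1<k_2<\cdots$, numbers $t_n>0$ and
points $x_n\in S$ such that, for $n\ge1$, the function
\[
\varphi_n:=\sum_{j=1}^n t_j\,(f_{k_j}-\ell_{M_n}-1)
\]
satisfies
\begin{equation}\label{eq:level}
\sup_S\varphi_n=1-2^{-n},
\end{equation}
and the point $x_n$ satisfies
\begin{equation}\label{eq:point}
\varphi_n(x_n)>1-2^{1-n},\qquad\qquad \lim_{k\in M_{n+1}}f_k(x_n)=\ell_{M_n}(x_n).
\end{equation}

Suppose that $M_1,\dots,M_n$ and $t_1,\dots,t_{n-1}$ are known, and regard $t_n\ge0$ as a
variable. Then $\sup_S\varphi_n$ is a Lipschitz function of $t_n$. At $t_n=0$ its value is at
most $1-2^{1-n}$: indeed $\varphi_n=0$ if $n=1$, and $\varphi_n\le\varphi_{n-1}$ if $n>1$,
because $\ell_{M_n}\ge\ell_{M_{n-1}}$. It tends to $+\infty$ with $t_n$, since triangularity
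gives
\begin{equation}\label{eq:mass}
\sup_S\varphi_n\ \ge\ \varphi_n(a_{k_n})\ \ge\ t_1+\dots+t_n .
\end{equation}
So the intermediate value theorem provides $t_n>0$ satisfying \eqref{eq:level}. Now choose
$x_n\in S$, and then an infinite set $M_{n+1}\subseteq M_n\setminus\{k_n\}$, satisfying
\eqref{eq:point}.

\medskip\noindent
\emph{The functional.} By \eqref{eq:level} and \eqref{eq:mass}, $\sum_jt_j\le1$. Consider the
weighted means
\[
w_n:=\frac{\sum_{j>n}t_jf_{k_j}}{\sum_{j>n}t_j},
\]
which form a bounded sequence in $E'$. The mapping $x\mapsto\limsup_n w_n(x)$ is sublinear, so
by $\HB$ it dominates a linear functional $g$. Thus $g\in E'$, and replacing $x$ by $-x$ shows
that $g\ge\liminf_nw_n$. Since $k_j\in M_m$ whenever $j\ge m$, we get, pointwise on $E$ and for
every $m\ge1$,
\begin{equation}\label{eq:limit}
\ell_{M_m}\ \le\ \liminf_n w_n\ \le\ g\ \le\ \limsup_n w_n\ \le\ \limsup_{k\in M_m}f_k .
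\end{equation}
Taking $m=n+1$ and using \eqref{eq:point}, we see that $g(x_n)=\ell_{M_n}(x_n)$. Define
\[
h:=\sum_{j\ge1}t_j\,(f_{k_j}-g)\in E'.
\]

\medskip\noindent
\emph{There is no maximum.} The functions $\psi_n:=\sum_{j=1}^n t_j(f_{k_j}-g-1)$ converge
uniformly on $S$ to $\psi:=h-\sum_jt_j$. By \eqref{eq:limit} and \eqref{eq:level},
$\psi_n\le\varphi_n<1$ on $S$, while $\psi_n(x_n)=\varphi_n(x_n)\to1$. Therefore
$\sup_S\psi=1$. If $h$ had a maximum on $S$ at some point $x$, then $\psi(x)=1$, and for every
$n$,
\[
0<\psi(x)-\psi_n(x)=\Bigl(\sum_{j>n}t_j\Bigr)\bigl(w_n(x)-g(x)-1\bigr).
\]
Hence $\liminf_nw_n(x)\ge g(x)+1$, which contradicts \eqref{eq:limit}.
\end{proof}

\section{Weak compactness and Simons' inequality}\label{sec:more}

\subsection{Weakly compact sets}
The set $S$ in Theorem~\ref{theo:main} need not be convex or symmetric. So the usual
construction of a triangular sequence gives the theorem of \cite{Ja64c} as well.

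\begin{corollary}[$\ZFC$]\label{cor:compact}
Let $S$ be a bounded, weakly closed subset of a Banach space $E$. If every element of $E'$ has
a maximum on $S$, then $S$ is weakly compact. In particular, sup-reflexive Banach spaces are
reflexive.
\end{corollary}

\begin{proof}
Suppose that $S$ is not weakly compact. By the Banach-Alaoglu theorem, the weak* closure of $S$
in $E''$ contains a point $z\notin E$. As $E$ is complete, we can fix $\vartheta$ with
$0<\vartheta<\dist(z,E)$. For a finite-dimensional subspace $F$ of $E$, the restriction of $z$
to $F^\perp\subseteq E'$ has norm $\dist(z,F)>\vartheta$. We may therefore choose alternately
$f_k\in\Gamma_{E'}$ vanishing at $a_0,\dots,a_{k-1}$ with $z(f_k)>\vartheta$, and $a_k\in S$
with $f_j(a_k)>\vartheta$ for all $j\le k$. The sequence $(a_k,f_k)_k$ is triangular in $S$, so
by Theorem~\ref{theo:main} some element of $E'$ has no maximum on $S$. For the last assertion,
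take $S=\Gamma_E$.
\end{proof}

\subsection{Simons' inequality}
Without the subsequences, the induction of Section~\ref{sec:main} becomes a proof in $\ZF$ of
the inequality of \cite{Si72a}. Compare \cite[Corollary~3.3]{Gas}.

\begin{proposition*}[Simons]
Let $(f_k)_{k\ge1}$ be a uniformly bounded sequence of real functions on a non-empty set $S$.
Suppose that $\sum_kt_kf_k$ has a maximum on $S$ for every summable sequence of numbers
$t_k>0$. Then
\[
\inf\bigl\{\sup_Sf : f\in\conv\{f_k:k\ge1\}\bigr\}\ \le\ \sup_S\,\limsup_kf_k .
\]
\end{proposition*}

\begin{proof}
Call the left-hand side $m$, and let $c<m$. For non-negative weights,
\[
\sup_S\sum_{k\le n}t_k(f_k-c)\ \ge\ (m-c)\sum_{k\le n}t_k .
\]
By the intermediate value theorem, we can define $t_n$ recursively as the least positive number
for which this supremum equals $1-2^{-n}$. Then $\sum_kt_k\le1/(m-c)$, and
$\sum_kt_k(f_k-c)$ has supremum $1$, attained at some $x\in S$. Every tail
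$\sum_{k>n}t_k(f_k(x)-c)$ is then positive, so $f_k(x)>c$ for infinitely many $k$.
\end{proof}

\section{Comments on the use of choice}\label{sec:choice}

The two axioms used for Corollary~\ref{cor:james} are the following (see \cite{HR}).

\smallskip\noindent
($\HB$) \emph{If $p$ is a sublinear functional on a vector space, every linear functional
defined on a subspace and dominated there by $p$ has a linear extension to the whole space
which is dominated by $p$.}

\smallskip\noindent
($\DC$) \emph{If $R$ is a relation on a non-empty set $X$ such that each element of $X$ has an
$R$-successor, there is a sequence in $X$ in which each term is followed by one of its
$R$-successors.}

\smallskip
We have only applied $\HB$ to the subspace $\{0\}$. The series defining $w_n$ and $h$ converge
absolutely at each point of $E$, so they require neither choice nor completeness of $E$.

\begin{remark}
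Countable choice can be removed from Lemma~\ref{lem:triangular}. It suffices to apply $\HB$
once, to the sublinear functional $(y_k)_k\mapsto\sum_kp_k(y_k)$ on the space of finitely
supported sequences in $E$, and to restrict the resulting linear functional to each coordinate.
\end{remark}

\begin{remark}
For separable $E$, our proof of Corollary~\ref{cor:james} can be carried out in $\ZF$, which
recovers \cite[Corollary~2]{Mor}. Take for $t_n$ the least solution of \eqref{eq:level}. As
$\varphi_n$ is continuous, $x_n$ can be the first suitable term of a fixed dense sequence in
$\Gamma_E$, and $M_{n+1}$ can be extracted by always taking the least suitable index. The
sublinear functionals $p_k$ and $\limsup_nw_n$ are continuous too. A linear functional below
any one of them is obtained by extending one dimension at a time along a dense sequence of $E$,
always with the largest admissible value, and then by continuity.
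\end{remark}

\end{document}
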